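\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oL}{\overline{L}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

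\begin{document}

\title[Hyperbolicity for Fano threefolds of type (1,1,4)]{A short proof of the hyperbolicity of the moduli of Fano threefolds of type (1,1,4)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Licht's theorem that the moduli stack of Fano threefolds of Picard rank 1, index 1 and degree 4 is absolutely arithmetically hyperbolic, and of the Shafarevich conjecture for these threefolds. In place of good reduction, the proof only needs the third cohomology group to be unramified.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Faltings \cite{Fal83,Fal84}, the principally polarized abelian varieties of a given dimension over a number field, with good reduction outside a given finite set of places, fall into finitely many isomorphism classes. The same statement for another class of varieties is called the Shafarevich conjecture for that class. It is known, for instance, for del Pezzo surfaces \cite{Sch85}, K3 surfaces \cite{And96,Tak20}, complete intersections of Hodge level at most one \cite{JL17}, and several families of Fano threefolds \cite{JL18,IKTT,Lic22a}.

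This paper concerns Fano threefolds of Picard rank 1, index 1 and degree 4, or \emph{of type} $(1,1,4)$ for short. We give a simpler proof of the following two theorems of Licht \cite{Lic22a}.

\begin{Th}[Shafarevich conjecture]\label{t:shaf}
Up to $K$-isomorphism, only finitely many Fano threefolds of type $(1,1,4)$ over a number field $K$ have good reduction outside a given finite set $S$ of places.
\end{Th}

Write $\Fc$ for the stack over $\ZZ[1/2]$ of smooth proper families whose geometric fibres are Fano threefolds of type $(1,1,4)$; see \cite{JL18}. The second theorem uses the language of \cite{JL21,Lic22a}.

\begin{Th}[Main result]\label{t:main}
For every algebraically closed field $k$ of characteristic zero and every $\ZZ$-finitely generated subring $A\subseteq k$ containing $1/2$, the set
\[
\im\big(\pi_0(\Fc(A))\to\pi_0(\Fc(k))\big)
\]
is finite. Thus $\Fc$ is absolutely arithmetically hyperbolic.
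\end{Th}

A threefold of type $(1,1,4)$ is either a quartic or a double cover of a quadric. A quartic can reduce to a double cover modulo a prime $p$, as the equations $pz=q$, $z^2=f$ show. So one cannot count integral points by looking at the two kinds of threefolds separately. We avoid this problem by replacing good reduction with a weaker condition that involves only the generic fibre.

Let $A$ be a normal domain with fraction field $K$. Call a representation of $\Gal_K=\Gal(\oK/K)$ \emph{unramified over $A$} if it factors through the quotient $\pi_1(\Spec A)$.

\begin{Th}[Cohomological Shafarevich conjecture]\label{t:coh}
Let $A$ be a normal $\ZZ$-finitely generated domain of characteristic zero with fraction field $K$, and let $\ell$ be a prime. Up to $K$-isomorphism, there are only finitely many Fano threefolds $X$ of type $(1,1,4)$ over $K$ such that $\HH^3(X_{\oK},\QQ_\ell)$ is unramified over $A$.
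\end{Th}

Theorems \ref{t:shaf} and \ref{t:main} follow at once from this stronger statement.

The proof in \cite{Lic22a}, the only earlier one that we know, stratifies $\Fc$ over $\ZZ[1/2]$, using the classification of Fano threefolds in positive characteristic. It then uses the separatedness of the stack, equivariant deformation theory, the arithmetic of stacks from \cite{JL21}, and a persistence theorem based on geometric hyperbolicity. Its key Hodge-theoretic input comes from a second paper \cite{Lic22b}, which computes the infinitesimal period map of weighted complete intersections by means of pairings of spectral sequences.

We use none of these results. The Hodge-theoretic input is proved directly, for both kinds of threefolds, from the normal bundle sequence and its exterior square (Section \ref{s:def}). The stack is replaced by two open subsets of affine spaces over $\QQ$, and a short argument with Galois representations leads to Faltings's theorem (Section \ref{s:arith}). Apart from textbook material, we quote four classical results, each stated where it is needed: Iskovskikh's classification, Borel's algebraicity theorem, and the finiteness theorems of Faltings and Hermite--Minkowski. All four also underlie the earlier proof.

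Several ideas are borrowed. The plan of combining infinitesimal Torelli, a faithful action on cohomology and Faltings's theorem is that of Javanpeykar and Loughran \cite{JL17}, who treated quartics with good reduction as quartics. The restriction to invariant deformations of the double covers is due to Licht. The statement of Proposition \ref{p:torelli} is classical for quartics and is \cite[Theorem~1.3]{Lic22b} for double covers. Exterior powers of the normal sequence are a standard tool in Torelli problems \cite{Gre85,Fle86}; for cyclic covers see also \cite{Pet76,Kon85}. Lemma \ref{l:unram} is a weak form of Deligne's descent of intermediate Jacobians \cite{Del72}, arranged so as to need no information on monodromy. Cohomological versions of the Shafarevich conjecture, proved through the N\'eron--Ogg--Shafarevich criterion, appear in \cite{Tak20} (following \cite{And96}) and, for Fano threefolds of genus 7, in \cite{IKTT}.

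\section{Fano threefolds of type (1,1,4) over fields}\label{s:fields}

In this section, we place all our threefolds in two explicit families.

\begin{Def}
A \emph{Fano threefold of type $(1,1,4)$} over a field $K$ is a smooth projective geometrically integral threefold $X$ such that $\mathrm{Pic}(X_{\oK})$ has rank one and $\omega_X^{-1}$ is ample, is indivisible in $\mathrm{Pic}(X_{\oK})$, and has self-intersection number $4$.
\end{Def}

\begin{Th}[Iskovskikh \cite{Isk80}]\label{t:isk}
Over an algebraically closed field of characteristic zero, the anticanonical system of a Fano threefold $X$ of type $(1,1,4)$ defines a morphism $\pi\colon X\to\PP^4$ which is
\begin{enumerate}[a)]
\item an isomorphism onto a smooth quartic, or
\item a double cover of a smooth quadric $Q$, branched along a smooth surface of degree $8$.
\end{enumerate}
\end{Th}

Now let $X$ be defined over any field $K$ of characteristic zero. Then $\pi$ and its image are defined over $K$. In case a), we get $X=V(f)$ for a quartic form $f$ over $K$. In case b), we get $Q=V(q)$ for a quadratic form $q$ over $K$. The trace-zero summand of $\pi_*\Oc_X$ is isomorphic to $\Oc_Q(-2)$ over $\oK$, hence over $K$. So $X$ is the cover $z^2=f$ of $Q$, for a quartic form $f$ over $K$.

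Let $U_a$ be the $\QQ$-variety of quartic forms defining a smooth threefold. Let $U_b$ be the $\QQ$-variety of pairs $(q,f)$ such that $V(q)$ is a smooth threefold and $V(q,f)$ is a smooth surface. Each $U\in\{U_a,U_b\}$ is a non-empty open subset of an affine space, and the equations above define a smooth projective family $\Xc\to U$, with fibres $X_u$. We have shown the following.

\begin{Lemma}\label{l:param}
Every Fano threefold of type $(1,1,4)$ over a field $K$ of characteristic zero is $K$-isomorphic to $X_u$ for some $u$ in $U_a(K)$ or $U_b(K)$. \qed
\end{Lemma}

\section{First-order deformations and automorphisms}\label{s:def}

In this section, $X$ is a complex fibre of one of the two families. We show that $\HH^3(X,\CC)$ detects its automorphisms and its first-order deformations within the family.

In case a), let $W=\PP^4$ and let $G$ be the trivial group. In case b), let $W$ be the total space of $\Oc_Q(2)$, with fibre coordinate $z$, and let $G$ be generated by the involution $\iota\colon z\mapsto -z$. In both cases $G$ acts on $W$ over $\PP^4$, and hence on the line bundles $\Oc(k)$ pulled back from $\PP^4$. The threefold $X\subset W$ is cut out by the $G$-invariant section $f$, respectively $z^2-f$, of $\Oc(4)$. With $T=T_X$ and $E=T_W|_X$, the normal sequence is therefore a $G$-equivariant exact sequence
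\begin{equation}\label{e:normal}
0\to T\to E\to\Oc_X(4)\to 0.
\end{equation}
Let $e\in\HH^1(X,T(-4))$ be its class. We write $\wedge^pF(k)$ for $(\wedge^pF)\otimes\Oc(k)$, and $P_k$ for the space of forms of degree $k$ in $x_0,\dots,x_4$. Since $\omega_W\cong\Oc(-5)$, we have $\omega_X\cong\Oc_X(-1)$. Ignoring the action of $G$, we obtain
\begin{equation}\label{e:forms}
\Omega^2_X\cong T(-1),\qquad \Omega^1_X\cong\wedge^2T(-1).
\end{equation}
These isomorphisms turn contraction with a vector field into the wedge product with it.

\begin{Lemma}\label{l:vanishing}\quad
\begin{enumerate}
\item $\HH^1(X,E(2))^G=0$.
\item $\HH^2(X,\wedge^2E(-2))^G=0$.
\item The kernel of $\rho\colon P_3\to\HH^1(X,T(-1))$, $a\mapsto ae$, has dimension at most $5$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On a hypersurface $Y\subset\PP^4$, the sheaves $\Oc_Y(k)$ have no $\HH^1$ or $\HH^2$. The Euler sequence therefore gives
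\begin{equation}\label{e:euler}
\HH^0(T_{\PP^4}|_Y(k))=\HH^0(\Oc_Y(k+1))^{\oplus5}/\HH^0(\Oc_Y(k)),\qquad \HH^1(T_{\PP^4}|_Y(k))=0.
\end{equation}
Note also that, by \eqref{e:normal}, a cubic form lies in $\ker\rho$ if and only if its image in $\HH^0(\Oc_X(3))^G$ comes from $\HH^0(E(-1))^G$.

\emph{Case a).} Taking $Y=X$ in \eqref{e:euler} gives (1) and $h^0(E(-1))=5$, hence (3). The sheaf $\wedge^2E(-2)$ is $\Omega^2_{\PP^4}(3)|_X$. So (2) follows from the restriction sequence and Bott's vanishing $\HH^2(\Omega^2_{\PP^4}(3))=\HH^3(\Omega^2_{\PP^4}(-1))=0$.

\emph{Case b).} By \eqref{e:euler} and the normal sequence of $Q\subset\PP^4$, the group $\HH^1(T_Q(k))$ is the cokernel of
\[
\HH^0(\Oc_Q(k+1))^{\oplus5}\to\HH^0(\Oc_Q(k+2)),\qquad (a_i)\mapsto\textstyle\sum a_i\,\partial_iq,
\]
and for $k=-1$ the kernel is $\HH^0(T_Q(-1))$. The $\partial_iq$ form a basis of $P_1$, so
\begin{equation}\label{e:quadric}
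\HH^0(T_Q(-1))=0,\qquad \HH^1(T_Q(k))=0\quad\text{for }k\neq-2.
\end{equation}
The projection $W\to Q$ gives an exact sequence $0\to\Oc_X(2)\otimes\varepsilon\to E\to\pi^*T_Q\to0$. Here $\varepsilon$ is the sign character of $G$, which appears because $\iota$ sends $\partial_z$ to $-\partial_z$. The exterior square of this sequence is $0\to\pi^*T_Q(2)\otimes\varepsilon\to\wedge^2E\to\pi^*{\wedge^2}T_Q\to0$. We push both sequences forward to $Q$ and take invariants. As $\pi_*\Oc_X=\Oc_Q\oplus(\Oc_Q(-2)\otimes\varepsilon)$, we get
\[
0\to\Oc_Q\to(\pi_*E)^G\to T_Q\to0,\qquad
0\to T_Q\to(\pi_*{\wedge^2}E)^G\to\wedge^2T_Q\to0.
\]
The first sequence and \eqref{e:quadric} give (1) and $\HH^0(E(-1))^G=0$. Thus $\ker\rho=qP_1$, which proves (3). The second sequence gives (2). Indeed, $\HH^2(T_Q(-2))=\HH^2(\Omega_Q^2(1))$ is zero by Nakano vanishing, and $\HH^2(\wedge^2T_Q(-2))=\HH^2(\Omega^1_Q(1))$ is Serre dual to $\HH^1(T_Q(-4))=0$.
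\end{proof}

\begin{Prop}[Infinitesimal Torelli]\label{p:torelli}
For every non-zero $\xi\in\HH^1(X,T)^G$, contraction with $\xi$ is a non-zero map $\HH^1(X,\Omega_X^2)\to\HH^2(X,\Omega_X^1)$.
\end{Prop}

\begin{proof}
The sequence \eqref{e:normal} and its exterior square $0\to\wedge^2T\to\wedge^2E\to T(4)\to0$ have connecting maps given, up to sign, by the product with $e$. By Lemma \ref{l:vanishing}(1) and (2), both connecting maps
\[
\HH^0(\Oc_X(6))^G\xrightarrow{\ e\ }\HH^1(T(2))^G\xrightarrow{\ e\wedge\ }\HH^2(\wedge^2T(-2))^G
\]
are surjective. The first space is a quotient of $P_6=P_3\cdot P_3$. Hence the last one is spanned by the classes $ae\wedge be$ with $a,b\in P_3$.

The isomorphism $\omega_X\cong\Oc_X(-1)$ is $G$-equivariant up to sign, so its square is equivariant. Thus $\wedge^3T(-2)\cong\omega_X$ equivariantly. By Serre duality, the wedge product
\[
\HH^1(T)\times\HH^2(\wedge^2T(-2))\to\HH^3(\omega_X)=\CC
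\]
is a $G$-invariant perfect pairing, so it remains perfect on invariants. Therefore $\xi\wedge ae\wedge be\neq0$ for some $a,b\in P_3$. In particular $\xi\wedge ae\neq0$, which by \eqref{e:forms} is the assertion.
\end{proof}

\begin{Prop}[Automorphisms]\label{p:aut}
The group $\Aut(X)$ acts faithfully on $\HH^3(X,\CC)$, and it is finite.
\end{Prop}

\begin{proof}
Let $\sigma\in\Aut(X)$ act trivially on $\HH^3(X,\CC)$. Since $\pi$ is the anticanonical map, $\sigma$ covers a linear substitution $g$ of $x_0,\dots,x_4$. In case b), $\sigma$ commutes with $\iota$, so it rescales $z$, which spans the anti-invariant part of $\HH^0(\Oc_X(2))$. In both cases, then, $\sigma$ extends to $W$ and acts on the normal sequence. An isomorphism of line bundles on $X$ is unique up to a scalar, so $\sigma$ preserves $e$ and the isomorphisms \eqref{e:forms} up to scalars. As $\sigma$ acts trivially on $\HH^1(\Omega_X^2)$, there is a $c\in\CC^\times$ with $\rho(ga)=c\rho(a)$ for all $a\in P_3$. By Lemma \ref{l:vanishing}(3), the endomorphism $g-c$ of $P_3$ has rank at most $5$. So its kernel $N$ has codimension at most $5$.

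Suppose that $g$ is not a scalar, and choose $x\in P_1$ such that $gx$ is not proportional to $x$. Since $\dim xP_2=15$, we have $\dim(N\cap xP_2)\geq10$. But an eigenvector of $g$ which is divisible by $x$ is also divisible by $gx$. So $N\cap xP_2$ lies in the $5$-dimensional space $x\cdot gx\cdot P_1$, a contradiction.

Hence $g$ is a scalar and $\sigma\in G$. In case b), we have $\HH^3(X,\CC)^\iota=\HH^3(Q,\CC)=0$, whereas $\HH^3(X,\CC)\neq0$ because $\rho\neq0$. So $\sigma\neq\iota$, and the action is faithful. Finally, $\Aut(X)$ embeds into the automorphism group of the Hodge structure $\HH^3(X,\ZZ)/\text{torsion}$ polarized by the cup product, and that group is finite.
\end{proof}

\begin{Rem}
For quartics, faithfulness is proved in \cite{JL17}. For double covers, Theorem~1.4(3) in the arXiv version of \cite{Lic22b} states that the kernel of the action is generated by $\iota$. The last paragraph of the proof shows that $\iota$ in fact acts as $-1$.
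\end{Rem}

\section{The period map}\label{s:period}

In this section, we show that the intermediate Jacobian determines a fibre of $\Xc\to U$ up to finitely many possibilities. Here $U$ is $U_a$ or $U_b$.

\begin{Th}[Borel \cite{Bor72}; see {\cite[4.4.3]{Del71}}]\label{t:borel}
On a smooth complex algebraic variety, taking the first homology of the fibres is an equivalence from abelian schemes to polarizable variations of torsion-free $\ZZ$-Hodge structure of type $\{(-1,0),(0,-1)\}$.
\end{Th}

The complex fibres $X_u$ are Fano, so $h^{1,0}=h^{3,0}=0$ by Kodaira vanishing. Hence the groups $\HH^3(X_u,\ZZ(2))/\text{torsion}$ form such a variation, and the cup product gives it a unimodular polarization. We obtain a principally polarized abelian scheme $\Jc\to U_\CC$, whose fibre $J_u$ is the intermediate Jacobian of $X_u$. By construction and duality, the local systems on $U(\CC)$ with fibres $\HH^1(J_u,\QQ)$ and $\HH^3(X_u,\QQ)$ are isomorphic.

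\begin{Prop}[Finite Torelli]\label{p:finite}
Let $J$ be a principally polarized complex abelian variety. The threefolds $X_u$ with $u\in U(\CC)$ and $J_u\cong J$ as polarized abelian varieties fall into finitely many isomorphism classes.
\end{Prop}

\begin{proof}
These $u$ form a fibre of the morphism from $U_\CC$ to the coarse moduli space of principally polarized abelian varieties, hence a Zariski closed set. Partition this set into finitely many smooth connected locally closed subvarieties $Z$ on which $h^1(X_u,T_{X_u})$ is constant.

On a small ball in $Z$, the period map to Siegel space takes values in one orbit of the integral symplectic group, so it is constant. By Griffiths's formula \cite[\S10.2]{Voi02}, its differential is contraction with the Kodaira--Spencer class. The Kodaira--Spencer classes are $G$-invariant, because $G$ acts fibrewise on $\Xc\to U$. By Proposition \ref{p:torelli}, the Kodaira--Spencer map of $\Xc|_Z$ therefore vanishes at every point.

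A family of compact complex manifolds over a manifold is locally trivial if $h^1(T)$ is constant and the Kodaira--Spencer map vanishes identically \cite[Theorem~4.6]{Kod86}. So the fibres over $Z$ are all biholomorphic, and hence isomorphic.
\end{proof}

\section{Unramified cohomology and arithmetic hyperbolicity}\label{s:arith}

In this section, we prove the three theorems of the introduction. Fix a prime $\ell$. By an \emph{arithmetic ring} we mean a domain that is smooth of finite type over $\ZZ[1/\ell]$. By generic smoothness, every $\ZZ$-finitely generated domain of characteristic zero becomes arithmetic after inverting one element. By smooth and proper base change, the $\ell$-adic cohomology of a variety with a smooth proper model over an arithmetic ring is unramified over that ring.

\begin{Th}[Faltings, Hermite--Minkowski]\label{t:faltings}
Let $B$ be an arithmetic ring with fraction field $L$, and let $n\geq1$.
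\begin{enumerate}
\item Up to isomorphism, there are only finitely many principally polarized abelian varieties $J$ of dimension $n$ over $L$ such that $\HH^1(J_{\oL},\QQ_\ell)$ is unramified over $B$.
\item The group $\pi_1(\Spec B)$ has only finitely many open subgroups of index at most $n$.
\end{enumerate}
\end{Th}

Part (1) is \cite[Theorem~2]{Fal84}, since such a $J$ has good reduction at every height one prime of $B$ by the N\'eron--Ogg--Shafarevich criterion \cite[\S7.4, Theorem~5]{BLR}. For (2), see \cite{HH09}.

The abelian scheme $\Jc$ was constructed transcendentally, so we must still relate the Galois actions on the cohomology of $J_u$ and $X_u$.

\begin{Lemma}\label{l:unram}
Let $U\in\{U_a,U_b\}$ and let $A\subset\CC$ be a $\ZZ$-finitely generated subring. There are an arithmetic ring $B$ with $A\subseteq B\subset\CC$ and fraction field $L$, and a model over $U_L$ of the principally polarized abelian scheme $\Jc$, with the following property. If $u\in U(L)$ and $\HH^3(X_{u,\oL},\QQ_\ell)$ is unramified over $B$, then so is $\HH^1(J_{u,\oL},\QQ_\ell)$.
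\end{Lemma}

\begin{proof}
Choose a finitely generated field $L\subset\CC$ containing $A$ such that $\Jc$ and its polarization have a model over $U_L$. Let $V$ and $V'$ be the $\QQ_\ell$-representations of $\Pi=\pi_1(U_L)$ given by $\HH^3$ of the fibres of $\Xc$ and by $\HH^1$ of the fibres of $\Jc$. The kernel $\Delta=\pi_1(U_{\oL})$ of the surjection $\Pi\to\Gal_L$ is the profinite completion of the fundamental group of $U(\CC)$. By the comparison with singular cohomology, $V$ and $V'$ are isomorphic as representations of $\Delta$. Put
\[
M=\Hom_\Delta(V,V')\subseteq\Hom(V,V').
\]
This subspace is $\Pi$-stable, and $\Pi$ acts on it through $\Gal_L$. The evaluation map $M\otimes V\to V'$ is $\Pi$-equivariant, and it is surjective because $M$ contains an isomorphism.

A point $u\in U(L)$ gives a section of $\Pi\to\Gal_L$. Restricting along it, we obtain maps of $\Gal_L$-representations
\[
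M\hookrightarrow\Hom(V_u,V'_u),\qquad M\otimes V_u\twoheadrightarrow V'_u,
\]
where $V_u=\HH^3(X_{u,\oL},\QQ_\ell)$ and $V'_u=\HH^1(J_{u,\oL},\QQ_\ell)$. The representation $M$ does not depend on $u$.

Fix one point $u_0\in U(\QQ)$. Choose an arithmetic ring $B\supseteq A$ with fraction field $L$ over which $X_{u_0}$ and $J_{u_0}$ have smooth proper models. The first map, for $u_0$, shows that $M$ is unramified over $B$. The second map then shows that $V'_u$ is unramified over $B$ whenever $V_u$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coh}]
Let $\Sigma$ be the set of $K$-isomorphism classes in question. Inverting an element of $A$ can only enlarge $\Sigma$, so we may assume that $A$ is arithmetic. Since $K$ is finitely generated, we can fix an embedding $\oK\subset\CC$.

We first show that $\Sigma$ has finitely many members up to isomorphism over $\oK$. By Lemma \ref{l:param}, it suffices to consider the members $X_u$ with $u\in U(K)$, for one $U\in\{U_a,U_b\}$ at a time. Take $B$ and $L$ as in Lemma \ref{l:unram}. Since $A\subseteq B$, the representation $\HH^3(X_{u,\oL},\QQ_\ell)$ is unramified over $B$, and hence so is $\HH^1(J_{u,\oL},\QQ_\ell)$. By Theorem \ref{t:faltings}(1), the $J_u$ fall into finitely many isomorphism classes. By Proposition \ref{p:finite}, so do the $X_{u,\CC}$. This suffices, because an isomorphism over $\CC$ between $\oK$-varieties can be spread out and specialized to one over $\oK$.

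Now fix $X\in\Sigma$. It remains to show that only finitely many $Y\in\Sigma$ satisfy $Y_{\oK}\cong X_{\oK}$. For such a $Y$, let $I$ be the set of isomorphisms $X_{\oK}\to Y_{\oK}$. By Proposition \ref{p:aut}, it has finite cardinality $m=|\Aut(X_{\oK})|$, and the $\Gal_K$-equivariant map
\[
I\to\Hom\big(\HH^3(Y_{\oK},\QQ_\ell),\HH^3(X_{\oK},\QQ_\ell)\big),\qquad\phi\mapsto\phi^*,
\]
is injective. So $\Gal_K$ acts on $I$ through $\pi_1(\Spec A)$, with open stabilizers of index at most $m$. By Theorem \ref{t:faltings}(2), the intersection of all open subgroups of index at most $m$ is open and normal. It corresponds to a finite Galois extension $K'/K$, independent of $Y$, over which every element of $I$ is defined. Thus $Y$ is a $K'/K$-form of $X$. By Galois descent, the isomorphism classes of such forms inject into the finite set $\HH^1(\Gal(K'/K),\Aut(X_{K'}))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
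Let $K\subseteq k$ be the fraction field of $A$, and choose $a\neq0$ such that $A[1/a]$ is arithmetic. The generic fibre of any object of $\Fc(A)$ has $\ell$-adic cohomology unramified over $A[1/a]$. By Theorem \ref{t:coh}, the image of $\pi_0(\Fc(A))$ in $\pi_0(\Fc(K))$ is finite. Hence so is its image in $\pi_0(\Fc(k))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shaf}]
If $X$ has good reduction outside $S$, then $\HH^3(X_{\oK},\QQ_\ell)$ is unramified over $A=\Oc_{K,S}[1/\ell]$. So Theorem \ref{t:coh} applies.
\end{proof}

\end{document}
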